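\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\stat}[1]{\llbracket #1 \rrbracket_{\mathsf{s}}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\cs}[3]{\mathsf{case}(#1)[#2;#3]}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\id}{\mathit{id}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\To}{\Rightarrow}

\title{Dynamic Game Semantics with Open Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

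\begin{document}
\maketitle

\begin{abstract}
Yamada and Abramsky proposed a game semantics of finitary PCF in which a step of
reduction corresponds exactly to a step of \emph{hiding} on strategies. We give a
short proof of this \emph{dynamic correspondence property}, in both directions and
for all programs, in a corrected model. A correction is unavoidable: we show that
the property is false for the model as originally defined. The main change is to
let Opponent play freely on internal moves until they are hidden. A dynamic
strategy is then an ordinary innocent strategy with one free variable for each
cut, and hiding substitutes the identity for some of these variables. The only
theorem we import from game semantics is that innocent strategies form a cartesian
closed category.
\end{abstract}

\section{Introduction}

Girard distinguishes the \emph{denotation} of a program from its \emph{sense}, the
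way in which it computes \cite{GLT}. A sound denotational semantics assigns the
same object to a program and to its reduct, so it cannot describe the step between
them. Yamada and Abramsky \cite{YA} formulate a criterion for a semantics that
can. An interpretation $\sem{\_}$ and a syntax-independent operation $\Hd$ have
the \emph{dynamic correspondence property (DCP)} if
\begin{equation}\label{DCP}
M_1 \to M_2 \quad\Longleftrightarrow\quad
\sem{M_1} \neq \sem{M_2} \ \text{ and } \ \Hd\sem{M_1} = \sem{M_2}
\end{equation}
for all programs $M_1$ and $M_2$ of the same context and type. Their main result
\cite[Corollary~4.1]{YA} asserts (\ref{DCP}) for a game semantics of finitary PCF.
This result is the subject of the present paper.\footnote{All our references to
\cite{YA}, including the counterexamples, concern the arXiv text dated October
2018. We make no claim about the wording of the later journal version.}

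\subsection{Static and Dynamic Game Semantics}

To compose strategies $\sigma : A \to B$ and $\tau : B \to C$, one lets them
interact in $B$ and then deletes the moves of $B$. The \emph{concatenation}
$\sigma \ddagger \tau$ of \cite{YA} postpones the deletion. It keeps two copies of
$B$, whose moves are called \emph{internal} and carry a positive \emph{priority},
and it obliges Opponent to repeat in one copy whatever Player does in the other.
The operation $\Hd$ deletes the moves of priority $1$ and lowers the other
priorities.

The obligation on Opponent has two costs. First, it calls for a new class of
games, whose axioms must be verified for hiding and for every construction.
Second, an argument that is never called appears in no play. Distinct programs
therefore have the same denotation, and this is incompatible with (\ref{DCP}).

\subsection{Open Cuts}

We impose the obligation only at the moment of hiding. Until then, the two copies
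of $B$ form an ordinary arena $B \To B$ in the context; we call it a \emph{cut}.
Writing $k$ for the corresponding variable, we have
\[
(\sigma \ddagger \tau)(a) = \tau(k(\sigma(a))),
\]
and hiding the cut is the substitution $k := \id$. Both halves of (\ref{DCP}) come
from this formula. Hiding commutes with the constructions on strategies because
substitution does. Substituting other functions for $k$ recovers both components
of an application, even when the argument is never called.

\subsection{Our Contribution and Related Work}

Theorem~\ref{main} proves the full equivalence (\ref{DCP}). We keep the language,
the reduction, the priorities and the categorical interpretation of \cite{YA}. We
do not keep its model, for which the statement is false
(Proposition~\ref{false}). Ours differs in three ways: cuts are open, a value is a
strategy on the whole arena of its type, and plays have pointers but no copy
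indices. The first two changes answer our two counterexamples; the third is a
convenience. Corollary~\ref{closed} shows what remains true if Opponent is always
obliged to copy.

The proof uses no result of \cite{YA}. It dispenses with the axioms for dynamic
arenas, positions and games, with their closure theorems, and with external
consistency, standard structures and the pointwise DCP. It needs neither
confluence nor strong normalization.

Several ingredients are borrowed. Keeping cuts as an additional interface, to be
closed later by feedback, is the idea of Girard's geometry of interaction
\cite{GoI}. Adjoining variables to a cartesian closed category (CCC) is due to
Lambek \cite{LS}. Strategies with unhidden moves occur in
\cite{Greenland,DGL,BO}. Apart from \cite{YA}, the closest work is Ong's
\cite{Ong}, which marks redexes by a symbol $@$ and places an arena for their moves
beside the arena of the term; it relates traversals to the final normal form.
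Lemma~\ref{faithful} is part of the definability analysis of Hyland and Ong
\cite{HO}, and Lemma~\ref{wn} is the familiar argument by hereditary substitution
\cite{WCPW}. We include proofs of both.

\subsection{Structure of the Paper}

Section~\ref{sec:lang} recalls the language and the categorical setting, and gives
the counterexamples. Section~\ref{sec:games} constructs the model, and
Section~\ref{sec:main} proves the DCP. Section~\ref{sec:end} concludes.

\begin{notation}
We write $\epsilon$ for the empty sequence, $\equiv$ for equality of terms up to
renaming of bound variables, and $\sigma;\tau$ for composition in diagrammatic
order.
\end{notation}

\section{Finitary PCF and the Dynamic Correspondence}\label{sec:lang}

\subsection{Finitary PCF}

\begin{definition}[FPCF \cite{YA}]
\emph{Types} are generated by $A ::= o \mid A \To A$. \emph{Terms} are those of
the simply-typed $\lambda$-calculus with constants $\true, \false : o$ and with
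$\cs{M}{P}{Q} : o$ for $M, P, Q : o$. \emph{Values} and \emph{programs} are the
well-typed terms generated by
\begin{align*}
U, V, W &::= \true \mid \false \mid \cs{xV_1 \dots V_n}{W_1}{W_2} \mid \lambda x.V,\\
M, N &::= V \mid \lambda x.M \mid MN.
\end{align*}
The \emph{execution number} of a program is given by $\sharp V = 0$,
$\sharp(\lambda x.M) = \sharp M$ and $\sharp(MN) = \max(\sharp M, \sharp N) + 1$.
The \emph{$\beta\vartheta$-reduction} on terms is the contextual closure of
\begin{gather*}
(\lambda x.M)N \rightsquigarrow M[N/x], \qquad
\cs{\true}{P}{Q} \rightsquigarrow P, \qquad
\cs{\false}{P}{Q} \rightsquigarrow Q,\\
\cs{\cs{M}{N_1}{N_2}}{P}{Q} \rightsquigarrow
\cs{M}{\cs{N_1}{P}{Q}}{\cs{N_2}{P}{Q}}.
\end{gather*}
\end{definition}

The values are the programs of execution number $0$. They are
$\beta\vartheta$-normal, and a value of function type is an abstraction.

\begin{lemma}[Normalization]\label{wn}
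Every application $UV$ of values $\beta\vartheta$-reduces to a value.
\end{lemma}

\begin{proof}
First, if $W$, $W_1$ and $W_2$ are values of type $o$, then $\cs{W}{W_1}{W_2}$
reduces to a value. This follows by induction on $W$ from the three rules for
$\mathsf{case}$.

It suffices to show that $V[U/x]$ reduces to a value whenever $V$ and $U : A$ are
values. We use induction on $A = A_1 \To \dots \To A_n \To o$, and an inner
induction on $V$. The inner hypothesis settles every case except
$V \equiv \cs{xV_1 \dots V_n}{W_1}{W_2}$. There it reduces $V[U/x]$ to
$\cs{UV_1' \dots V_n'}{W_1'}{W_2'}$, where the primed terms are values. A
$\beta$-step and the outer hypothesis for $A_1$ reduce $UV_1'$ to a value.
Repeating this for $A_2, \dots, A_n$ reduces $UV_1' \dots V_n'$ to a value of type
$o$, and the first paragraph applies.
\end{proof}

This value is unique, by Lemmata~\ref{sound} and~\ref{faithful} below. We call it
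$\nf(UV)$.

\begin{definition}[Operational semantics \cite{YA}]
For a program $M$, define the program $M^+$ by $V^+ \equiv V$,
$(\lambda x.M)^+ \equiv \lambda x.M^+$ and
\[
(MN)^+ \equiv
\begin{cases}
\nf(MN) & \text{if $M$ and $N$ are values;}\\
M^+N^+ & \text{otherwise.}
\end{cases}
\]
We write $M_1 \to M_2$ if $\sharp M_1 \geqslant 1$ and $M_2 \equiv M_1^+$.
\end{definition}

\begin{remark}
We read \cite[Definition~2.3]{YA} as its accompanying text does. A component of an
application that is already a value waits for the other one. Values are all finite
total boolean PCF B\"ohm trees, so a head variable may recur in its arguments and
branches; the printed rule C1 forbids this, but normalization produces such terms.
The counterexamples below depend on neither point.
\end{remark}

\subsection{Dynamic Categorical Semantics}

\begin{definition}[CCBoCs \cite{YA}]
A \emph{cartesian closed $\beta$-category of computation (CCBoC)} has objects,
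morphisms and all the operations of a CCC, with composition written $\ddagger$. It
also has a map $\Hd$ from each hom-set to itself, whose fixed points are called
\emph{values}. The axioms are:
\begin{enumerate}
\item Iterating $\Hd$ on any $f$ reaches a value $\Hd^\omega f$ in finitely many
steps;
\item Identities, terminal maps, projections and evaluations are values, and
pairing and currying preserve values;
\item The relation $\Hd^\omega f = \Hd^\omega g$ is preserved by composition,
pairing and currying, and the equations of a CCC hold up to this relation.
\end{enumerate}
\end{definition}

The values form a CCC under the composition $\Hd^\omega(f \ddagger g)$. Fix an
object $\mathbf{2}$, values $\true, \false : 1 \to \mathbf{2}$ and a value
$\mathit{case} : \mathbf{2} \times (\mathbf{2} \times \mathbf{2}) \to \mathbf{2}$.
Types and contexts are interpreted as usual, with $\sem{o} = \mathbf{2}$. Let
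$\stat{M}$ be the usual, \emph{static}, interpretation of a term in the CCC of
values. The \emph{dynamic} interpretation of programs \cite[Definition~2.4]{YA} is
\begin{equation}\label{interp}
\sem{W} = \stat{W}, \qquad
\sem{\lambda x.M} = \Lambda\sem{M}, \qquad
\sem{MN} = \pair{\sem{M}, \sem{N}} \ddagger \ev,
\end{equation}
where $W$ ranges over values of type $o$. Thus $\sem{V} = \stat{V}$ for every
value $V$.

\subsection{Failure of the DCP in the Original Model}

This subsection explains why the model must change. It is not used in the proof of
the main theorem.

\begin{lemma}[The DCP forces injectivity]\label{forces}
If (\ref{DCP}) holds, then programs of the same context and type with equal
denotations are equal.
\end{lemma}

\begin{proof}
Put $V^- \equiv (\lambda z.V)\,\true$ with $z$ fresh, $(MN)^- \equiv M^-N^-$, and
$(\lambda x.M)^- \equiv \lambda x.M^-$ if $M$ is not a value. Then $M^- \to M$ for
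every program $M$. If $\sem{M} = \sem{N}$, the two directions of (\ref{DCP}) give
$M^- \to N$. Since $\to$ is deterministic, $M \equiv N$.
\end{proof}

In the model $\mathcal{LDG}$ of \cite[Definitions~4.1 and~4.2]{YA}, a morphism is
a pair of a game and a class of strategies on it. The games of an application and
of $\Hd f$ depend only on the games of the constituents. In a context $\Gamma$,
both boolean constants have the game
\[
G_\Gamma = \Hd^\omega\bigl((\sem{\Gamma} \To T)^\dagger \ddagger (T \To \mathbf{2})\bigr),
\]
where $T$ is the game without moves and $\dagger$ is promotion.

\begin{proposition}[Counterexamples]\label{false}
The interpretation of FPCF in $\mathcal{LDG}$ is not injective, and so does not
satisfy (\ref{DCP}). Moreover, the implication from left to right fails on the
underlying games.
\end{proposition}

\begin{proof}
The closed programs $(\lambda x.\true)\,\true$ and $(\lambda x.\true)\,\false$
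have the same game. In each of their strategies the opening question is passed to
$\lambda x.\true$, whose answer is passed back, and the play ends. The argument
never moves, so the strategies are equal too. Now apply Lemma~\ref{forces}.

For the second claim take $\Gamma = (y : o)$, $Y \equiv \cs{y}{\true}{\false}$ and
$R_b \equiv (\lambda x.\cs{x}{\true}{Y})\,b$. The programs $R_\true$ and
$R_\false$ have the same game, while $R_\true \to \true$ and $R_\false \to Y$. The
implication would therefore give $Y$ the game $G_\Gamma$ of $\true$. But
$\sem{\Gamma} \To T$ has no initial move, so no position of $G_\Gamma$ contains a
move of $y$, whereas the strategy of $Y$ asks for $y$.
\end{proof}

The failure of injectivity is itself observed in \cite[Section~1.4]{YA}; what we
add is that it contradicts the DCP. The first example also refutes the fifth axiom
of standardness, that $\ev$ is monic, which is asserted in \cite[Lemma~4.1]{YA}.

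\section{Dynamic Games and Strategies}\label{sec:games}

\subsection{Static Games and Strategies}

We use the games of Hyland and Ong \cite{HO}, in the presentation of \cite{Harmer}
and \cite[Section~3.1]{Cl}.

An \emph{arena} is a set of moves, each belonging to Opponent (O) or Player (P),
with a set of \emph{initial} O-moves and an \emph{enabling} relation between moves
of opposite owners. Initial moves have no enabler. The arena $A \times B$ is the
tagged disjoint union of $A$ and $B$. So is $A \To B$, except that ownership in
$A$ is reversed, and the initial moves of $A$ cease to be initial and are enabled
by those of $B$.

A \emph{play} is an alternating sequence of moves in which each non-initial move
points to an earlier move that enables it, its \emph{justifier}. A \emph{thread}
consists of an occurrence of an initial move and the moves hereditarily justified
by it. The \emph{P-view} of a play is found by reading backwards, passing from a
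P-move to its predecessor and from an O-move to its justifier, until an initial
move is reached. Thus in a P-view every O-move but the first points to its
predecessor.

A \emph{strategy} is a non-empty, deterministic set of even-length plays that is
closed under even-length prefixes. It is \emph{innocent} if its replies point into
the P-view and depend only on the P-view. An innocent strategy is therefore
determined by the P-views it contains. We write $\sigma : A \to B$ for an innocent
strategy on $A \To B$. Given also $\tau : B \to C$, the composite $\sigma;\tau$
consists of the sequences $u{\upharpoonright}A,C$, where $u$ ranges over the
sequences with pointers on $A$, $B$ and $C$ such that
$u{\upharpoonright}A,B \in \sigma$, $u{\upharpoonright}B,C \in \tau$, and
$u{\upharpoonright}A,C$ is a play. In a restriction, pointers are followed through
the deleted moves.

The \emph{copycat} on $C \To C$ replies to each O-move $m$ with the same move
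$\overline{m}$ in the other copy of $C$. We call $m$ and $\overline{m}$
\emph{partners}. The reply points to $m$ if $m$ is initial, and otherwise to the
partner of the justifier of $m$.

\begin{theorem}[Static CCC \cite{HO,Harmer,Cl}]\label{ccc}
Arenas and innocent strategies form a CCC $\mathcal{G}$, with the empty arena $1$
as terminal object, product $\times$ and exponential $\To$. Identities,
projections and evaluations are copycats, currying only changes tags, and a
pairing follows in each thread the component selected by the initial move.
\end{theorem}

As in any CCC, we may describe morphisms of $\mathcal{G}$ by $\lambda$-terms with
pairs. The $\beta\eta$-laws are valid, and substitution is composition \cite{LS}.

The arena $\mathbf{2}$ has one initial move $q$, which enables the P-moves $\true$
and $\false$. The strategy for a constant $b$ replies to $q$ with $b$. The strategy
$\mathit{case}$ asks for its first argument, then for the second or the third
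according as the answer is $\true$ or $\false$, and copies the resulting answer.
These data define $\stat{\_}$ in $\mathcal{G}$.

\begin{lemma}[Static soundness]\label{sound}
If $M \rightsquigarrow N$, then $\stat{M} = \stat{N}$.
\end{lemma}

\begin{proof}
The $\beta$-rule holds in every CCC, and equality of denotations is preserved by
contexts and by substitution. It remains to check the three rules for
$\mathsf{case}$ when $M$, $N_1$, $N_2$, $P$ and $Q$ are distinct variables, and we
compare P-views. In the first two rules, both sides ask for $P$ (resp.\ $Q$) and
copy the answer. In the third, both sides ask for $M$, then for $N_1$ or $N_2$
according to the answer, then for $P$ or $Q$ according to the second answer, and
copy the third answer.
\end{proof}

\begin{lemma}[Injectivity on values]\label{faithful}
If values $V$ and $V'$ of the same context and type satisfy
$\stat{V} = \stat{V'}$, then $V \equiv V'$.
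\end{lemma}

\begin{proof}
We use induction on $V$. At a function type both values are abstractions, and
$\Lambda$ is injective. At type $o$, a constant replies to the opening move $q$
with itself. Consider then $V \equiv \cs{xV_1 \dots V_n}{W_\true}{W_\false}$.

Let $X$ be the arena of the context. Up to tags, the arena of $x$ is
$C \To \mathbf{2}$, where $C$ is the product of the arenas of its arguments. Put
$\phi = \pair{\stat{V_1}, \dots, \stat{V_n}} : X \to C$ and
$\psi_b = \stat{W_b}$, so that
\[
\stat{V} = \pair{\pair{\pi_x, \phi};\ev,\ \pair{\psi_\true, \psi_\false}};\mathit{case}.
\]
The move $q$ passes through $\mathit{case}$, $\ev$ and $\pi_x$, and emerges as the
initial move $q_x$ of $x$. Hence $V'$ is also a $\mathsf{case}$ with head variable
$x$.

In a P-view the third move points to $q_x$, so it is an answer $b$ or an initial
move $m$ of $C$. Each later O-move points to its predecessor, and is passed back
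to the thread that produced that predecessor.
\begin{itemize}
\item After $b$, the strategy $\mathit{case}$ opens one thread of $\psi_b$. Its
moves in $X$ remain visible, and its answer is copied to the output. So
$q\,q_x\,b\,s$ is a P-view in $\stat{V}$ iff $q\,s$ is a P-view in $\psi_b$.
\item After $m$, the copycats $\pi_x$ and $\ev$ open one thread of $\phi$ with
$m$, and relay its moves in $C$ to and from the arguments of $x$. Its moves in $X$
remain visible. So the P-views in $\phi$ that begin with $m$ are exactly those
obtained as follows from the P-views $q\,q_x\,m\,s$ in $\stat{V}$. Regard the
displayed $m$ and the moves hereditarily justified by it as moves of the codomain
$C$, redirect to $m$ the pointers to $q$, and delete $q\,q_x$.
\end{itemize}
Thus $\stat{V}$ determines the P-views in $\psi_\true$, $\psi_\false$ and $\phi$.
It therefore determines each $\stat{W_b}$ and each $\stat{V_i}$, and the induction
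hypothesis applies.
\end{proof}

\subsection{Dynamic Strategies and Hiding}

\begin{definition}[Dynamic games and strategies]
A \emph{cut system} $K$ is a finite set of binary words $t$, called
\emph{addresses}, each equipped with an arena $C_t$ and an integer
$p_t \geqslant 1$, its \emph{priority}. Let $\mu(K)$ be the greatest priority,
with $\mu(\emptyset) = 0$, and put
\[
|K| = \prod_{t \in K} (C_t \To C_t).
\]
The \emph{dynamic game} from $A$ to $B$ with cuts $K$ is the arena
$|K| \times A \To B$, in which the moves of the factor at $t$ are \emph{internal}
of priority $p_t$. A \emph{dynamic strategy} $f : A \to B$ is a pair $(K, \sigma)$
of a cut system and an innocent strategy on this arena. We put $\mu(f) = \mu(K)$,
and identify $(\emptyset, \sigma)$ with the morphism $\sigma : A \to B$ of
$\mathcal{G}$.
\end{definition}

\begin{definition}[Hiding]
Let $S \subseteq K$. A play $s$ is \emph{synchronized on $S$} if its moves at
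addresses in $S$ occur in adjacent pairs $m\,\overline{m}$, where $m$ is a P-move
and $\overline{m}$ is its partner, with the pointer prescribed by copycat. Let
$s \setminus S$ be $s$ with the moves at these addresses deleted; no remaining
move points to a deleted one.

Put $K_1 = \{ t \in K \mid p_t = 1 \}$, and let $\Hd K$ be $K \setminus K_1$ with
every priority lowered by one. The \emph{hiding operation} is
\[
\Hd(K, \sigma) = \bigl(\Hd K,\
\{\, s \setminus K_1 \mid s \in \sigma \text{ is synchronized on } K_1 \,\}\bigr).
\]
\end{definition}

This definition applies to arbitrary arenas and innocent strategies, and makes no
reference to the language. To calculate with it, we write $\sigma$ as a term
$\sigma(a)$ whose free variables are $a : A$ and the \emph{cut variables}
$k_t : C_t \To C_t$ for $t \in K$.

\begin{lemma}[Hiding is substitution]\label{subst}
We have $\Hd(K, \sigma) = (\Hd K,\ \sigma[\id/k_t]_{t \in K_1})$. In particular,
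$\Hd(K, \sigma)$ is a dynamic strategy.
\end{lemma}

\begin{proof}
By a change of tags, regard $\sigma$ as a morphism
$|K_1| \to (|\Hd K| \times A \To B)$. The substitution is then the composite
$c;\sigma$, where $c : 1 \to |K_1|$ is the tuple of the copycats on the arenas
$C_t \To C_t$. The plays of $c$ are the sequences of pairs $m\,\overline{m}$.
Since $1$ has no moves, $c;\sigma$ consists of the sequences $s \setminus K_1$
such that
\[
s \in \sigma, \qquad s{\upharpoonright}K_1 \in c, \qquad
s \setminus K_1 \text{ alternates.}
\]
A play of $\sigma$ synchronized on $K_1$ satisfies these conditions. Conversely,
suppose that $s$ satisfies them, and consider the maximal blocks of consecutive
$K_1$-moves in $s$. No block begins the play. A block between two other moves has
even length, because both $s$ and $s \setminus K_1$ alternate. A final block then
has even length too, because $s{\upharpoonright}K_1$ does. So every block consists
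of whole pairs $m\,\overline{m}$, and $s$ is synchronized on $K_1$.
\end{proof}

\subsection{Constructions on Dynamic Strategies}

\begin{definition}[Pairing, currying and concatenation]
Let $f = (K, \sigma)$ and $g = (L, \tau)$. Let $K \uplus L$ be the cut system
obtained by prefixing the addresses of $K$ with $0$ and those of $L$ with $1$; the
cut variables are renamed accordingly. When the domains and codomains match as
they must in a CCC, put
\begin{align*}
\pair{f, g} &= \bigl(K \uplus L,\ a \mapsto \pair{\sigma(a), \tau(a)}\bigr),\\
\Lambda f &= \bigl(K,\ a \mapsto \lambda b.\,\sigma\pair{a, b}\bigr),\\
f \ddagger g &= \bigl((K \uplus L) \cup \{\epsilon\},\
a \mapsto \tau(k_\epsilon(\sigma(a)))\bigr).
\end{align*}
In the last line $C_\epsilon$ is the codomain of $f$, and
$p_\epsilon = \max(\mu(f), \mu(g)) + 1$.
\end{definition}

\begin{example}
Let $\mathit{not} : \mathbf{2} \to \mathbf{2}$ be negation. The concatenation
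$\mathit{not} \ddagger \mathit{not}$ is a strategy on
$(\mathbf{2}_1 \To \mathbf{2}_2) \times \mathbf{2}_0 \To \mathbf{2}_3$. It
contains the synchronized play
\[
q_3\ \boxed{q_2\ q_1}\ q_0\ \true_0\ \boxed{\false_1\ \false_2}\ \true_3,
\]
from which $\Hd$ deletes the boxed moves. This is the internal communication of
\cite{YA}. The strategy also contains plays such as $q_3\,q_2\,\true_2\,\false_3$,
in which Opponent does not copy, and $\Hd$ discards them.
\end{example}

\begin{lemma}[Hiding lemma]\label{hiding}
For dynamic strategies $f$ and $g$ of suitable types:
\begin{enumerate}
\item $\mu(\Hd f) = \max(\mu(f) - 1, 0)$, and $\Hd f = f$ iff $\mu(f) = 0$;
\item $\Hd\pair{f, g} = \pair{\Hd f, \Hd g}$ and
$\Hd(\Lambda f) = \Lambda(\Hd f)$;
\item $\Hd(f \ddagger g) = f;g$ if $\mu(f) = \mu(g) = 0$, and
$\Hd(f \ddagger g) = \Hd f \ddagger \Hd g$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
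The first item is immediate from the definition of $\Hd$. For the others we use
Lemma~\ref{subst}. We have $\Hd(K \uplus L) = \Hd K \uplus \Hd L$, and
substitution commutes with pairing and abstraction, which gives the second item.

If $\mu(f) = \mu(g) = 0$, then $\epsilon$ is the only cut of $f \ddagger g$, and
its priority is $1$. Substitution gives $\tau(\sigma(a))$, which is $f;g$.
Otherwise $p_\epsilon \geqslant 2$. The substitution then acts only inside
$\sigma$ and $\tau$, and the cut $\epsilon$ survives with priority
$\max(\mu(f), \mu(g)) = \max(\mu(\Hd f), \mu(\Hd g)) + 1$.
\end{proof}

\begin{proposition}[The CCBoC $\mathcal{D}$]\label{ccboc}
Arenas and dynamic strategies form a CCBoC $\mathcal{D}$, with the operations
above and with the identities, terminal maps, projections and evaluations of
$\mathcal{G}$. Its CCC of values is $\mathcal{G}$.
\end{proposition}

\begin{proof}
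By Lemma~\ref{hiding}(1), the values are the morphisms of $\mathcal{G}$, and $f$
reaches a value in $\mu(f)$ steps. Pairing and currying create no cuts, so the
first two axioms hold. By Lemma~\ref{subst}, $\Hd^\omega$ substitutes the identity
for every cut variable. It therefore fixes $\mathcal{G}$, and sends concatenation,
pairing and currying to composition, pairing and currying in $\mathcal{G}$. The
third axiom follows from Theorem~\ref{ccc}.
\end{proof}

\section{Dynamic Game Semantics of Finitary PCF}\label{sec:main}

From now on $\sem{\_}$ is the interpretation (\ref{interp}) in $\mathcal{D}$.
Priorities and execution numbers obey the same recursion, so
\begin{equation}\label{mu}
\mu(\sem{M}) = \sharp M.
\end{equation}

\subsection{The Dynamic Correspondence Property}

\begin{lemma}[Step lemma]\label{step}
$\Hd\sem{M} = \sem{M^+}$ for every program $M$.
\end{lemma}

\begin{proof}
We use induction on $M$ and Lemma~\ref{hiding}. A value is fixed by both
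operations, and $\Hd$ commutes with $\Lambda$. For an application of values,
Lemma~\ref{sound} gives
\[
\Hd\sem{UV} = \pair{\stat{U}, \stat{V}};\ev = \stat{UV} = \stat{\nf(UV)}
= \sem{(UV)^+}.
\]
For any other application, $\mu(\pair{\sem{M}, \sem{N}}) \geqslant 1$ by
(\ref{mu}), and so
\[
\Hd\sem{MN} = \pair{\Hd\sem{M}, \Hd\sem{N}} \ddagger \ev = \sem{M^+N^+}. \qedhere
\]
\end{proof}

\begin{lemma}[Injectivity on programs]\label{inj}
If programs $M$ and $M'$ of the same context and type satisfy
$\sem{M} = \sem{M'}$, then $M \equiv M'$.
\end{lemma}

\begin{proof}
By (\ref{mu}) we have $\sharp M = \sharp M'$, and we use induction on this number.
If it is $0$, apply Lemma~\ref{faithful}. Otherwise
$M \equiv \lambda \vec{x}.\,PQ$ and $M' \equiv \lambda \vec{x}'.\,P'Q'$, where
$P$, $Q$, $P'$ and $Q'$ are programs of smaller execution number.

Let $A \To B$ be the type of $P$. The cut of $\sem{M}$ at the address $\epsilon$
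has the arena $\sem{A \To B} \times \sem{A}$. This arena determines $A$ and $B$,
since the tags of the moves spell out the syntax tree of a type. So $P'$ has the
same type as $P$. The lists $\vec{x}$ and $\vec{x}'$ then have the same length,
and we may take them to be equal. Since $\Lambda$ is injective,
$\sem{PQ} = \sem{P'Q'}$.

The addresses beginning with $0$ show that $\sem{P}$ and $\sem{P'}$ have the same
cut system. Those beginning with $1$ show the same for $\sem{Q}$ and $\sem{Q'}$.
Let $\sigma$, $\sigma'$, $\tau$ and $\tau'$ be the strategies of $P$, $P'$, $Q$
and $Q'$. In $\mathcal{G}$ we have
\[
\ev(k_\epsilon\pair{\sigma, \tau}) = \ev(k_\epsilon\pair{\sigma', \tau'}),
\]
and $k_\epsilon$ occurs in none of the four strategies. Take a fresh variable
$z : A$, and fresh lists of variables $\vec{z}$ and $\vec{y}$ for all the
arguments of the types $A$ and $B$, respectively. Then the substitutions
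\[
k_\epsilon := \lambda\pair{u, v}.\,\pair{u, z}
\qquad\text{and}\qquad
k_\epsilon := \lambda\pair{u, v}.\,\pair{\lambda w\,\vec{y}.\,v\,\vec{z},\ v}
\]
give $\sigma z = \sigma' z$ and
$\lambda\vec{y}.\,\tau\vec{z} = \lambda\vec{y}.\,\tau'\vec{z}$, respectively. By
the $\beta\eta$-laws, $\sigma = \sigma'$ and $\tau = \tau'$ in a context with some
unused variables. We remove these by substituting closed terms for them:
identities for cut variables, and constant functions for $\vec{y}$. Hence
$\sem{P} = \sem{P'}$ and $\sem{Q} = \sem{Q'}$, and the induction hypothesis
applies.
\end{proof}

\begin{theorem}[Dynamic game semantics of FPCF]\label{main}
The interpretation of FPCF in the CCBoC $\mathcal{D}$ satisfies the DCP: for all
programs $\Gamma \vdash M_1 : A$ and $\Gamma \vdash M_2 : A$,
\[
M_1 \to M_2 \quad\Longleftrightarrow\quad
\sem{M_1} \neq \sem{M_2} \ \text{ and } \ \Hd\sem{M_1} = \sem{M_2}.
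\]
\end{theorem}

\begin{proof}
By Lemmata~\ref{step} and~\ref{inj}, $\Hd\sem{M_1} = \sem{M_2}$ holds iff
$M_2 \equiv M_1^+$. When it holds, the condition $\sem{M_1} \neq \sem{M_2}$ says
that $\Hd$ does not fix $\sem{M_1}$. By Lemma~\ref{hiding}(1) and (\ref{mu}), this
is equivalent to $\sharp M_1 \geqslant 1$.
\end{proof}

\subsection{Synchronized Plays}

One may prefer, as in \cite{YA}, to record only the plays in which Opponent copies
at every cut. For $f = (K, \sigma)$ put $f^\circ = (K, \sigma^\circ)$, where
$\sigma^\circ$ is the set of plays of $\sigma$ synchronized on $K$. On such sets
hiding is plain deletion:
\[
\Hd(f^\circ) = (\Hd K,\ \{\, s \setminus K_1 \mid s \in \sigma^\circ \,\}).
\]

\begin{corollary}[Synchronized correspondence]\label{closed}
For programs $M_1$ and $M_2$ of the same context and type, the following are
equivalent:
\begin{enumerate}
\item $M_1 \to N$ for some program $N$ with $\sem{N}^\circ = \sem{M_2}^\circ$;
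\item $\sem{M_1}^\circ \neq \sem{M_2}^\circ$ and
$\Hd(\sem{M_1}^\circ) = \sem{M_2}^\circ$.
\end{enumerate}
In particular, $M_1 \to M_2$ implies (2).
\end{corollary}

\begin{proof}
A play $s$ is synchronized on $K$ iff it is synchronized on $K_1$ and
$s \setminus K_1$ is synchronized on the other cuts. Indeed, a deleted block
begins with a P-move, so it cannot separate a P-move from its partner. Hence
$\Hd(f^\circ) = (\Hd f)^\circ$, and Lemma~\ref{step} gives
$\Hd(\sem{M_1}^\circ) = \sem{M_1^+}^\circ$. By (\ref{mu}), this differs from
$\sem{M_1}^\circ$ iff $\sharp M_1 \geqslant 1$.
\end{proof}

Condition (1) cannot be strengthened to $M_1 \to M_2$, because $\sem{\_}^\circ$
again identifies $(\lambda x.\true)\,\true$ and $(\lambda x.\true)\,\false$. The
interpretation $\sem{\_}$ separates them: when Player asks the cut for the result
of the function, Opponent may reply by asking for the argument.

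\section{Conclusion and Future Work}\label{sec:end}

Once cuts are treated as variables, the dynamic correspondence for finitary PCF
follows by substitution from two facts about static strategies: soundness, and
injectivity on values. The same change supplies the injectivity on programs that
the DCP requires and the original model lacks.

We have not treated the dynamic full completeness of \cite[Corollary~4.2]{YA},
which is a separate statement. Our games carry more strategies, and it remains to
characterize those that denote programs. Nor have we constructed a formal
translation between our synchronized plays and the copy-indexed plays of
\cite{YA}; none of our results depends on one. Finally, the proof of
Lemma~\ref{subst} works for any set of cuts in place of $K_1$, so other orders of
evaluation could be studied by the same method.

\begin{thebibliography}{99}

\bibitem{BO} W.~Blum and C.-H.~L.~Ong. The safe lambda calculus.
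\emph{Logical Methods in Computer Science} 5(1), 2009.

\bibitem{Cl} P.~Clairambault. Bounding linear head reduction and visible
interaction through skeletons. \emph{Logical Methods in Computer Science}
11(2:6), 2015.

\bibitem{DGL} A.~Dimovski, D.~R.~Ghica and R.~Lazi\'c. Data-abstraction
refinement: a game semantic approach. In \emph{Static Analysis Symposium},
102--117. Springer, 2005.

\bibitem{GoI} J.-Y.~Girard. Geometry of interaction I: interpretation of
System~F. In \emph{Logic Colloquium '88}, 221--260. North-Holland, 1989.

\bibitem{GLT} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}.
Cambridge University Press, 1989.

\bibitem{Greenland} W.~E.~Greenland. \emph{Game Semantics for Region Analysis}.
PhD thesis, University of Oxford, 2005.

\bibitem{Harmer} R.~Harmer. \emph{Innocent Game Semantics}. Lecture notes, 2004.

\bibitem{HO} J.~M.~E.~Hyland and C.-H.~L.~Ong. On full abstraction for PCF: I,
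II, and III. \emph{Information and Computation} 163(2):285--408, 2000.

\bibitem{LS} J.~Lambek and P.~J.~Scott. \emph{Introduction to Higher Order
Categorical Logic}. Cambridge University Press, 1986.

\bibitem{Ong} C.-H.~L.~Ong. Normalisation by traversals. arXiv:1511.02629, 2015.

\bibitem{WCPW} K.~Watkins, I.~Cervesato, F.~Pfenning and D.~Walker. A concurrent
logical framework I: judgments and properties. Technical Report CMU-CS-02-101,
Carnegie Mellon University, 2002.

\bibitem{YA} N.~Yamada and S.~Abramsky. Dynamic game semantics.
arXiv:1601.04147, 2016; text dated October 2018. Journal version in
\emph{Mathematical Structures in Computer Science}, 2020.

\end{thebibliography}

\end{document}
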